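\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Seshadri constants of polarized abelian varieties beyond two}
\author{Claude}
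\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(A,L)$ be a polarized abelian variety of dimension $g$. We show that the
Seshadri constant of $L$ is at least $2$, $\frac{6g}{3g-1}$ or $\frac{4g}{2g-1}$
when $L$ has at least two, three or four independent sections on every non-zero
abelian subvariety. The first and the last bound are optimal in every dimension.
The same method gives bounds, tending to $3$, in terms of the base locus of $|L|$
or the singular locus of a theta divisor.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be an ample line bundle on a complex abelian variety $A$ of dimension $g$.
Its \textit{Seshadri constant} is
\[
\epsilon(L)\ =\ \inf_{0\in C\subseteq A}\ \frac{(L\cdot C)}{\mult_0(C)}\ ,
\]
where $C$ runs over the integral curves through the origin.

Nakamaye \cite{N96} proved that $\epsilon(L)\geq 1$, with equality only if a
principally polarized elliptic curve splits off. Debarre \cite{D04} conjectured
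that, for $g\geq 4$, the only indecomposable principal polarizations with
$\epsilon<2$ are those of hyperelliptic Jacobians. Lozovanu \cite{Loz20} showed
that this conjecture implies $\epsilon(L)\geq 2$ for all indecomposable
non-principal polarizations. Grushevsky and Shatsila \cite{GS26} have recently
proved Debarre's conjecture, so the range $\epsilon(L)<2$ is now understood.

Much less is known above $2$. The bounds of Lazarsfeld \cite{L96} and Bauer
\cite{B98} concern very general abelian varieties. For simple $A$ one has
$\epsilon(L)\geq (L^g)^{1/g}/g$, see \cite{N96,O19}, but this exceeds $2$ only
when $h^0(A,L)$ is exponentially large in $g$.

In this note we find the next bounds. They depend on the integer
\[
\delta(L)\ =\ \min\big\{h^0(B,L|_B)\ \big|\ 0\neq B\subseteq A
\text{ an abelian subvariety}\big\}\ ,
\]
which is just $h^0(A,L)$ when $A$ is simple.

\begin{theorem}\label{thm:main}
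Let $(A,L)$ be a polarized abelian variety of dimension $g$, and let
$k\in\{2,3,4\}$. If $\delta(L)\geq k$, then
\begin{equation}\label{eq:main}
\epsilon(L)\ \geq\ \frac{2g}{g-1+\frac{2}{k}}\ .
\end{equation}
For $k=2$ and for $k=4$, equality is attained in every dimension.
If $A$ has Picard number one, the same implication holds for every $k\geq 2$.
\end{theorem}

The three bounds are $2$, $\frac{6g}{3g-1}$ and $\frac{4g}{2g-1}$. An
indecomposable non-principal polarization has $\delta(L)\geq 2$. So the case $k=2$
recovers the theorem of \cite{Loz20}, by a short argument that does not use
Debarre's conjecture. The new content lies in the cases $k\geq 3$. For instance,
$\frac{4g}{2g-1}$ is exactly the smallest Seshadri constant of a simple polarized
abelian $g$-fold with $h^0(A,L)\geq 4$. It is attained on an \'etale cover of
degree four of a hyperelliptic Jacobian.

Our second result reaches up to $3$, and it applies to principal polarizations as
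well. We use the convention $\dim\emptyset=-1$.

\begin{theorem}\label{thm:loci}
Let $(A,L)$ be a polarized abelian variety of dimension $g$, let $C\ni 0$ be an
integral curve that generates $A$, and let $s\geq -1$ be an integer.
\begin{enumerate}
\item If $\dim\Bs|L|\leq s\leq g-2$, then
$\dfrac{(L\cdot C)}{\mult_0(C)}\geq\dfrac{6g}{2g+2+s}$.
\item If $\dim\Sing(\Theta)\leq s\leq g-3$ for some $\Theta\in|L|$, then
$\dfrac{(L\cdot C)}{\mult_0(C)}\geq\dfrac{6g}{2g+6+s}$.
\end{enumerate}
When $A$ is simple, these are lower bounds for $\epsilon(L)$. Moreover, a very
ample line bundle $L$ on any abelian variety has $\epsilon(L)\geq 3$.
\end{theorem}

Thus a smooth theta divisor on a simple abelian variety has
$\epsilon\geq 3-\frac{15}{2g+5}$. Together, the two theorems say the following
about the pairs studied in \cite{Loz20}.

\begin{corollary}\label{cor:main}
Let $(A,L)$ be an indecomposable polarized abelian variety of dimension $g$ with
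$\epsilon(L)<\frac{6g}{3g-1}$. Then either $h^0(B,L|_B)=2$ for some abelian
subvariety $B\subseteq A$, or $L=\cO_A(\Theta)$ is principal and
$\dim\Sing(\Theta)\geq g-6$.
\end{corollary}

The proofs rest on one construction. Given a curve $C$, we look at the secant
lines joining the images of $z$ and $z+a$ under the map defined by $|L|$, for
$z\in A$ and $a\in C$. They are governed by a rank two bundle $\cE$, a pull-back of
Schwarzenberger's secant bundle \cite{S64}. We intersect its Chern classes with the
polarization pulled back by the \textit{midpoint} $z+\frac a2$. The resulting
numbers are linear in $(L\cdot C)$ and $\mult_0(C)$, so every positivity property
of $\cE$ bounds the Seshadri ratio of $C$.

Theorem \ref{thm:loci} comes from the positivity of Segre classes. Theorem
\ref{thm:main} comes from Bogomolov's inequality for the cokernel of the dual of
the evaluation map of $\cE$. This step is modelled on Reider's method \cite{R88}
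and on Moriwaki's approach to slope inequalities \cite{M96}. The instability of
the cokernel is controlled by the theta group; the stability of the analogous
sheaf for one point was studied by Caucci and Lahoz \cite{CL21}. The use of
half-periods to study $\epsilon(L)$ goes back to Bauer and Szemberg, see the
appendix of \cite{B98} and \cite{BS01}.

Some questions remain open. For $k=3$ the bound is optimal when $g\leq 2$, but for
$g\geq 3$ we only know that the best constant lies between $\frac{6g}{3g-1}$ and
$\frac{4g}{2g-1}$. We do not claim optimality for $k\geq 5$, although Proposition
\ref{prop:examples} shows that for each fixed $k$ the gain over $2$ is at most of
order $1/g$. We also do not classify the principal polarizations with $\epsilon=2$.

\section{Notations and preliminaries}

\subsection{Notations}
We write $\chi=h^0(A,L)$ and $U=H^0(A,L)^\vee$. Translation by $a$ is $t_a$, and
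$\equiv$ denotes numerical equivalence. The slope of a torsion-free sheaf on $A$ is
\[
\mu(\cF)\ =\ \frac{(c_1(\cF)\cdot L^{g-1})}{\rk(\cF)\,(L^g)}\ ,
\]
and $\mu_{\max}(\cF)$ is the largest slope of a non-zero subsheaf.

For a line bundle $M$, let $K(M)=\{a\in A\mid t_a^*M\simeq M\}$. We use the
following standard facts.
\begin{itemize}
\item The group $K(L)$ has order $\chi^2$. The theta group of $L$, a central
extension of $K(L)$, acts irreducibly on $H^0(A,L)$. Its commutator pairing $e^L$
is non-degenerate and depends only on the numerical class of $L$
\cite[Chapter 6]{BL04}.
\item Every divisor in $|M|$ is invariant under the abelian subvariety $K(M)^0$.
If $M$ is effective and not ample, then $K(M)^0\neq 0$ \cite[Section 3.3]{BL04}.
\item If $\delta(L)\geq 2$, then $|L|$ has no fixed divisor
\cite[Theorem 4.3.1]{BL04}. If $h^0(B,L|_B)=1$, then $B$ is a polarized direct
factor of $A$ \cite[Lemma 1]{DH07}.
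\end{itemize}

We call $a\in A$ a \textit{generator} if $\ZZ a$ is Zariski dense. There are only
countably many algebraic subgroups of $A$. Hence a very general point of an
integral curve through $0$ that generates $A$ is a generator.

\subsection{Classes invariant under $K(L)$}
Write $A=V/\Lambda$ and let $H_M$ be the Hermitian form of a line bundle $M$. Define
the self-adjoint operator $\beta_M$ on $V$ by $H_M(u,v)=H_L(\beta_Mu,v)$. Then
$\mu(M)=\operatorname{tr}(\beta_M)/g$.

\begin{lemma}\label{lem:integral}
Suppose that $K(L)\subseteq K(M)$.
\begin{enumerate}
\item The operator $\beta_M$ preserves $\Lambda$. If $M$ is ample, then
$\mu(M)\geq 1$.
\item Suppose that $\delta(L)\geq 2$, that $M=\cO_A(W)$ for an effective divisor $W$
invariant under $K(L)$, and that $2L-W$ is nef. Then every eigenvalue of $\beta_M$
is $0$ or $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $K(L)=\Lambda^\perp/\Lambda$, where $\Lambda^\perp$ is the dual lattice
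for $\operatorname{Im}H_L$. The hypothesis says that
$\operatorname{Im}H_M(\Lambda,\Lambda^\perp)\subseteq\ZZ$, that is,
$\beta_M\Lambda\subseteq\Lambda^{\perp\perp}=\Lambda$. If $M$ is ample, the
eigenvalues of $\beta_M$ are therefore positive with product at least $1$. So their
mean is at least $1$.

(2) The eigenvalues of $\beta_M-1$ lie in $[-1,1]$, and the product of its non-zero
eigenvalues on $\Lambda$ is a non-zero integer. So $\beta_M$ has its eigenvalues in
$\{0,1,2\}$. The orthogonal projector onto the eigenspace for $1$ is
$\beta_M(2-\beta_M)$, an endomorphism of $A$. Hence its image is a polarized direct
factor $(A_1,L_1)$ of $(A,L)$.

Assume $A_1\neq 0$. The restriction of $W$ to a general translate of $A_1$ is
numerically equivalent to $L_1$. It is invariant under $K(L_1)\subseteq K(L)$, so it
is a pull-back from $A_1/K(L_1)$. Then $h^0(L_1)^2$ divides $h^0(L_1)$, which
contradicts $\delta(L)\geq 2$.
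\end{proof}

\subsection{Families of linear spaces}
A \textit{family} of rank $r$ is a rational map $z\mapsto\cS(z)$ from $A$ to the
Grassmannian of $r$-dimensional subspaces of $U$. Equivalently, it is a saturated
subsheaf $\cS\subseteq U\otimes\cO_A$. Its Pl\"ucker coordinates are sections,
without a common divisor, of the line bundle $M_\cS=(\det\cS)^{-1}$. So $M_\cS$ is
nef and $\cS$ is invariant under translation by $K(M_\cS)^0$. In particular, if
$M_\cS$ is not ample, then $\cS$ is invariant under a non-zero abelian subvariety.
A family invariant under a generator is constant.

The group $K(L)$ acts projectively on $U$. We call $\cS$ \textit{equivariant} if
$\cS(z+\kappa)=\kappa\cdot\cS(z)$ for all $\kappa\in K(L)$. In that case
$K(L)\subseteq K(M_\cS)$. Translates, sums and intersections of equivariant families
are equivariant.

The linear system $|L|$ defines an equivariant family $\varphi$ of rank one, whose
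values span $U$. If $\delta(L)\geq 2$, then $M_\varphi=L$.

\section{Secant lines of polarized abelian varieties}

In this section we fix $a\in A$ and study the evaluation map
\[
\ev_a\ :\ H^0(A,L)\otimes\cO_A\ \longrightarrow\ L\oplus t_a^*L\ .
\]
We first bound the locus where it is not surjective, and then the instability of
the cokernel of its dual.

\subsection{Linear spans of abelian subvarieties}

\begin{lemma}\label{lem:generic}
If $\delta(L)\geq 2$ and $a\neq 0$, then $t_a^*\varphi\neq\varphi$. Equivalently,
$\ev_a$ is generically surjective.
\end{lemma}

\begin{proof}
Suppose $t_a^*\varphi=\varphi$. As $|L|$ has no fixed divisor, $t_a$ preserves each of
its members. So $a$ lies in $K(L)$ and acts on $U$ by a scalar. Then
$e^L(a,\cdot)=1$, and $a=0$.
\end{proof}

In this situation, let $\ell_a=\varphi+t_a^*\varphi$ be the rank two family of
secant lines. Let $W_a$ be the greatest common divisor of the $2\times 2$ minors of
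$\ev_a$. The theta group preserves the span of these minors, so the effective
divisor $W_a$ is invariant under $K(L)$. Also
\begin{equation}\label{eq:W}
M_{\ell_a}\ \equiv\ 2L-W_a\ ,
\end{equation}
so Lemma \ref{lem:integral}(2) applies to $W_a$.

For an abelian subvariety $B$, let $\Pi_B=\sum_{b\in B}t_b^*\varphi$. This is the
smallest $B$-invariant family that contains $\varphi$.

\begin{lemma}\label{lem:span}
If $\delta(L)\geq 3$, then $\Pi_B$ has rank at least $3$ for every $B\neq 0$.
\end{lemma}

\begin{proof}
The rank is at least $2$ by Lemma \ref{lem:generic}. Suppose that $\Pi=\Pi_B$ has
rank $2$. Replacing $B$ by $K(M_\Pi)^0\supseteq B$ does not change $\Pi$, so we
assume $B=K(M_\Pi)^0$. Let $B'$ be the complement of $B$ with respect to $L$.

For $0\neq b\in B$ we have $\ell_b=\Pi$, and so $W_b\equiv 2L-M_\Pi$. The eigenspace
of $\beta_{W_b}$ for the eigenvalue $2$ is thus $T_0B$. By Lemma
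\ref{lem:integral}(2), $\beta_{W_b}$ vanishes on $T_0B'$. Hence $W_b$ is invariant
under $B'+K(L)$. The kernel of $\Pic^0(A)\to\Pic^0(B)$ is connected and is the image
of $B'$ under the polarization. It follows that $B\cap(B'+K(L))=K(L|_B)$. So
$W_b$ is invariant under $K(L|_B)$.

Let $Y$ be a general translate of $B$. The image of $H^0(A,L)\to H^0(Y,L|_Y)$ has
dimension two; let $s_0,s_1$ be a basis. Consider the divisor
\[
\Delta\ =\ \{s_0(y)s_1(y')-s_1(y)s_0(y')=0\}\ \subseteq\ Y\times Y\ .
\]
The Pl\"ucker coordinates of $\Pi$ have no common zero on $Y$. So, for general
$b\in B$, the restriction of $\Delta$ to $\{y'=y+b\}\simeq Y$ is $W_b|_Y$. The
components of $\Delta$ that do not dominate $B$ under the difference map are
invariant under all diagonal translations. Therefore $\Delta$ is invariant under
the diagonal action of $K(L|_B)$.

This means that $s_0\wedge s_1$ is an eigenvector for the theta group of $L|_Y$. So
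$s_0$ and $s_1$ span a subrepresentation of $H^0(Y,L|_Y)$. By irreducibility
$h^0(B,L|_B)=2$, a contradiction.
\end{proof}

\subsection{The cokernel sheaf}
Let $\cQ_a$ be the cokernel of the dual map
$L^{-1}\oplus t_a^*L^{-1}\to U\otimes\cO_A$.

\begin{proposition}\label{prop:slope}
Suppose that $\delta(L)\geq 3$ and $a\neq 0$.
\begin{enumerate}
\item The map $\ev_a$ is surjective outside a set of codimension at least two. The
sheaf $\cQ_a$ is torsion-free and $\mu_{\max}(\cQ_a)\leq 2$.
\item If $\chi\geq 4$ and $a$ is a generator, then $\mu_{\max}(\cQ_a)\leq 1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $W_a\neq 0$, then $\beta_{W_a}$ has the eigenvalue $2$, and $M_{\ell_a}$ is not
ample by \eqref{eq:W}. So $\ell_a$ is invariant under some $B\neq 0$, and it contains
$\Pi_B$. This contradicts Lemma \ref{lem:span}. Hence $W_a=0$.

Now $\cQ_a$ has projective dimension at most one and is locally free in codimension
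one, so it is torsion-free. Let $\cF\subseteq\cQ_a$ be its maximal destabilizing
subsheaf, and let $\cS\subseteq U\otimes\cO_A$ be the preimage of $\cF$. Then $\cS$ is
a family containing $\ell_a$, and it is equivariant because $\cF$ is unique. We have
\begin{equation}\label{eq:mumax}
\mu_{\max}(\cQ_a)\ =\ \frac{2-\mu(M_\cS)}{\rk(\cS)-2}\ \leq\ 2\ .
\end{equation}

(2) Suppose $\mu_{\max}(\cQ_a)>1$. By \eqref{eq:mumax}, the family $\cS$ has rank $3$
and $\mu(M_\cS)<1$. By Lemma \ref{lem:integral}(1), $M_\cS$ is not ample. So $\cS$ is
invariant under some $B\neq 0$, and it contains both $\Pi_B$ and $t_a^*\Pi_B$. Lemma
\ref{lem:span} gives $\Pi_B=\cS=t_a^*\Pi_B$. Since $a$ is a generator, $\cS$ is
constant. It contains $\varphi$, so $\chi=3$, a contradiction.
\end{proof}

\section{The secant bundle along a curve}\label{sec:curve}

In this section the point $a$ moves along an integral curve $C$ through the origin.
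We construct the bundle $\cE$, compute its Chern numbers, and prove the two
inequalities behind our theorems.

\subsection{Construction and Chern numbers}
Pull back the normalization of $C$ by multiplication by $2$ on $A$, and let $X$ be a
connected component of the resulting \'etale cover. It comes with a morphism
$h:X\to A$ such that $\nu=2h$ maps $X$ onto $C$. Let $D=\nu^{-1}(0)$ be the
scheme-theoretic fibre, and put
\[
d=\deg\nu^*L\ ,\qquad m=\deg D\ ,\qquad n=\frac d2-m\ .
\]
Then $\deg h^*L=d/4$ and $d/m=(L\cdot C)/\mult_0(C)$.

The two maps $p_\pm:A\times X\to A$, given by $p_\pm(z,x)=z\pm h(x)$, agree on the
subscheme $A\times D$. So the line bundles $L_\pm=p_\pm^*L$ are identified there. Let
$\cE\subseteq L_+\oplus L_-$ be the sheaf of pairs of sections that agree on
$A\times D$. It is a vector bundle of rank two, with an exact sequence
\begin{equation}\label{eq:E}
0\longrightarrow L_-(-A\times D)\longrightarrow\cE\longrightarrow L_+\longrightarrow 0\ .
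\end{equation}
The rule $s\mapsto(p_+^*s,p_-^*s)$ defines a map
$\ev:H^0(A,L)\otimes\cO_{A\times X}\to\cE$.

For $x\notin D$, the restriction of $\ev$ to $A\times\{x\}$ is a translate of
$\ev_{\nu(x)}$. For $x\in D$, write $\nu=t^ev(t)$ in a local coordinate $t$, with
$v(0)\neq 0$. After trivializing $L$ locally, a section $(u_+,u_-)$ of $\cE$ has
coordinates $u_+$ and $(u_+-u_-)/t^e$. So on this fibre $\ev$ is a translate of
$s\mapsto(s,\partial_{v(0)}s)$.

Let $\theta$ be the pull-back of $c_1(L)$ by the first projection, and let $F$ be the
class of a fibre $A\times\{x\}$. For a class $\gamma$ of codimension $l$ on
$A\times X$, put
\[
\br{\gamma}\ =\ \frac{(\gamma\cdot\theta^{g+1-l})}{(L^g)}\ .
\]
Let $\alpha=c_1(L_+)$ and $\alpha'=c_1(L_-)-mF$ be the Chern roots of $\cE$, and let
$\sigma_l=\sum_{i+j=l}\alpha^i\alpha'^j$.

\begin{lemma}\label{lem:numbers}
We have $\br{c_1(\cE)}=n$ and $\br{2\ch_2(\cE)}=2n-\frac dg$. Moreover,
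\begin{align}
\br{\sigma_l}&=\binom{l+1}{2}\Big(n-\frac{(l-1)d}{6g}\Big)
&&\text{for }1\leq l\leq g+1,\label{eq:segre}\\
\br{c_2(\cE)\,\sigma_{l-2}}&=\binom{l}{2}\Big(n-\frac{(l-5)d}{6g}\Big)
&&\text{for }2\leq l\leq g+1.\label{eq:segre2}
\end{align}
\end{lemma}

\begin{proof}
The K\"unneth decomposition reads $c_1(L_\pm)=\theta\pm P+\frac d4F$, with
$P\in H^1(A)\otimes H^1(X)$. The classes $\theta^{g+1}$, $\theta^gP$, $PF$, $F^2$ and
$P^3$ vanish, and $\br{F}=1$. As $L_+$ is a pull-back from $A$, we have
$c_1(L_+)^{g+1}=0$. Expanding this gives $\br{P^2}=-\frac{d}{2g}$. Hence, for $i+j=l$,
\[
\br{\alpha^i\alpha'^j}\ =\ \frac{ld}{4}-jm-\frac{d}{4g}\big((i-j)^2-l\big)\ .
\]
The first two formulas follow at once. For the other two, sum over $0\leq j\leq l$
and over $1\leq j\leq l-1$, using $\sum_{j=0}^l(l-2j)^2=l(l+1)(l+2)/3$.
\end{proof}

\subsection{An inequality from Bogomolov's theorem}
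We use Bogomolov's theorem in the following form \cite[Theorem 7.3.3]{HL10}. Let
$\cF$ be a torsion-free sheaf of rank $r$ on a smooth projective surface, with
$2r\ch_2(\cF)>c_1(\cF)^2$. Then there is a subsheaf $\cF'$ of some rank $r'>0$ such that
$c_1(\cF')/r'-c_1(\cF)/r$ lies in the positive cone. Such a class has positive
degree on every non-zero nef class.

\begin{proposition}\label{prop:bogomolov}
If $\delta(L)\geq 2$, then $n\geq 0$. If $\delta(L)\geq 3$ and $g\geq 2$, then
\[
2n\,\big(1+\mu_{\max}(\cQ_a)\big)\ \geq\ \frac dg
\qquad\text{for every } a\in C\setminus\{0\}\ .
\]
\end{proposition}

\begin{proof}
Let $\delta(L)\geq 2$. By Lemma \ref{lem:generic}, $\ev$ is generically surjective on
every fibre $A\times\{x\}$. This includes the case $x\in D$, since otherwise $\varphi$
would be invariant under the flow of $v(0)$. In particular $\det\cE$ is effective.
As $\theta$ is nef, $n=\br{c_1(\cE)}\geq 0$.

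Now let $\delta(L)\geq 3$, and choose $x_0\in X$ with $\nu(x_0)=a$. By Proposition
\ref{prop:slope}(1) and the previous paragraph, the locus $Z\subseteq A\times X$
where $\ev$ is not surjective has codimension at least two.

Let $\Gamma\subseteq A$ be a general complete intersection curve, cut out by suitable
high multiples of $L$, and let $S=\Gamma\times X$. Then $S\cap Z$ is finite and misses
$\Gamma\times\{x_0\}$. Intersection numbers on $S$, divided by $(L\cdot\Gamma)$, agree
with the brackets above, and we denote them in the same way. The cokernel $\cQ$ of
$\cE^\vee|_S\to U\otimes\cO_S$ is torsion-free and globally generated, and
\[
\br{c_1(\cQ)\,\theta}=n\ ,\qquad \br{2\ch_2(\cQ)}=\frac dg-2n\ .
\]
Apply the Mehta--Ramanathan restriction theorem \cite[Theorem 7.2.1]{HL10} to the
Harder--Narasimhan factors of $\cQ_a$. It allows us to assume that the subsheaves
of $\cQ|_{\Gamma\times\{x_0\}}$ have slope at most $(L\cdot\Gamma)\,\mu_{\max}(\cQ_a)$.

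Extend the Harder--Narasimhan filtration of $\cQ$ on the generic fibre of $S\to X$ to
a filtration of $\cQ$ by saturated subsheaves. Let $\cF_1\subseteq\cQ$,
$\cF_2,\dots,\cF_q$ be its successive factors, and put
\[
r_i=\rk\cF_i\ ,\qquad \mu_i=\frac{\br{c_1(\cF_i)\,F}}{r_i}\ ,\qquad
n_i=\br{c_1(\cF_i)\,\theta}\ .
\]
Then $\mu_1>\dots>\mu_q$. As $\cQ/\cF_1$ is flat over $X$, the sheaf $\cF_1$ restricts to
a subsheaf of $\cQ|_{\Gamma\times\{x_0\}}$. So $\mu_1\leq\mu_{\max}(\cQ_a)$.

Each $\cF_i$ is semistable on the generic fibre, so Bogomolov's theorem gives the
first inequality in
\[
\br{2\ch_2(\cF_i)}\ \leq\ \frac{\br{c_1(\cF_i)^2}}{r_i}\ \leq\ 2\mu_in_i\ .
\]
The second is the Hodge index theorem, because $\br{\theta^2}=\br{F^2}=0$ and
$\br{\theta F}=1$. Every quotient of $\cQ$ is globally generated, so
$n_j+\dots+n_q\geq 0$ for all $j$. Summation by parts yields
\[
\frac dg-2n\ \leq\ 2\sum_i\mu_in_i
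\ =\ 2\mu_1n-2\sum_{j\geq 2}(\mu_{j-1}-\mu_j)(n_j+\dots+n_q)\ \leq\ 2\mu_1n\ .
\]
As $n\geq 0$, this proves the statement.
\end{proof}

When the Picard number is one, a curve of small ratio forces semistability.

\begin{proposition}\label{prop:rankone}
Suppose that $A$ has Picard number one, $g\geq 2$, $\chi\geq 4$ and $d<4m$. Then $\cQ_a$
is semistable for all $a\neq 0$, that is, $\mu_{\max}(\cQ_a)=\frac{2}{\chi-2}$.
\end{proposition}

\begin{proof}
Let $\cS$ be any equivariant family of rank $r$, with $0<r<\chi$. It is not constant,
since $U$ is irreducible. So by Lemma \ref{lem:integral}(1), $M_\cS$ is numerically a
positive integer multiple of $L$. The theta group of $L$ acts on $M_\cS$, and its
centre acts with weight $r$. Hence $e^{M_\cS}=(e^L)^r$ on $K(L)$, and therefore
\begin{equation}\label{eq:weight}
M_\cS\equiv L\quad\Longrightarrow\quad (r-1)K(L)=0\ .
\end{equation}

Suppose that $\cQ_a$ is unstable, and let $\cS$ be the family in \eqref{eq:mumax}. Then
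$3\leq r<\chi$ and $\frac{\mu(M_\cS)}{\chi-r}<\frac{2}{\chi-2}$. This forces
$M_\cS\equiv L$ and $\chi-r\geq 2$.

For general $z\in A$, the curves $z\pm h(X)$ avoid the indeterminacy locus of $\cS$.
We obtain two subbundles $\cS_\pm\subseteq U\otimes\cO_X$ of degree $-d/4$, which
coincide over $D$. Let $I$ be the image of $\cS_+\to(U\otimes\cO_X)/\cS_-$, and let
$\rho$ be its rank. Subsheaves of a trivial bundle have non-positive degree, so
$\deg I\geq -d/4$. On the other hand, $I(D)$ is a subsheaf of a globally generated
bundle of degree $d/4$, so $\deg I+\rho m\leq d/4$. Hence $\rho\leq d/2m<2$.

Thus $\cS^+=\cS+t_c^*\cS$ has rank at most $r+1$ for very general $c\in C$. Since $A$ is
simple, $c$ is a generator, and the rank is exactly $r+1$. Then
$\cS^-=\cS\cap t_c^*\cS$ has rank $r-1$. The map $\cS\oplus t_c^*\cS\to\cS^+$ is
generically surjective with kernel $\cS^-$, so $\mu(M_{\cS^+})+\mu(M_{\cS^-})\leq 2$.
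Both slopes are positive integers, whence $M_{\cS^+}\equiv L$. Applying
\eqref{eq:weight} to $\cS$ and to $\cS^+$ gives $K(L)=0$, which is absurd.
\end{proof}

\subsection{An inequality from Segre classes}
The next statement allows the sections of $\cE$ to have a base locus.

\begin{proposition}\label{prop:segre}
Suppose that $C$ generates $A$. Let $Y\subseteq A\times X$ be a closed subscheme of pure
dimension $e$, and let $T$ be a finite-dimensional space of sections of $\cE|_Y$.
Suppose that there is a closed set $R\subseteq A$, of dimension at most $s$, such
that $T$ generates $L_\pm|_Y$ outside $p_\pm^{-1}(R)$. Then
\[
\br{\sigma_j\cdot[Y]}\ \geq\ 0\qquad\text{for } 0\leq j\leq e-s-2\ .
\]
\end{proposition}

\begin{proof}
Let $\xi$ be the tautological class on the bundle $\PP(\cE|_Y)$ of one-dimensional
quotients. Then $\xi^{j+1}$ pushes forward to $\sigma_j\cdot[Y]$. Let $N$ be the union of
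those components of the base locus of $T$ on $\PP(\cE|_Y)$ that dominate $X$. By
\eqref{eq:E}, the bundle $\cE$ is ample on every fibre $A\times\{x\}$. So every integral
curve of negative $\xi$-degree dominates $X$, and therefore lies in $N$.

We claim that $\dim N\leq s+2$. Let $x\in X$ be very general, and let
$R_x=(R-h(x))\cup(R+h(x))$. The part of the fibre $N_x$ lying over $R_x$ has dimension at
most $s+1$. The rest of $N_x$ injects into the closed subset $\Sigma$ of
$Y_x\setminus R_x$ where $T\to L_+\oplus L_-$ has rank one.

Suppose that $\dim\Sigma\geq s+2$. Cutting its closure by general hyperplanes, we find
a complete curve that avoids $R_x$ and so lies in $\Sigma$. Let $\Gamma$ be the
normalization of one of its components. On $\Gamma$, the image of $T$ is a line bundle
that projects isomorphically onto both $L_+$ and $L_-$. So $\nu(x)$ lies in the kernel
of the homomorphism
\[
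A\longrightarrow\Pic^0(\Gamma)\ ,\qquad a\longmapsto(t_a^*L\otimes L^{-1})|_\Gamma\ .
\]
This homomorphism is non-zero, since $\Gamma\to A$ is not constant. But $\nu(x)$ is a
generator, a contradiction. Hence $\dim N_x\leq s+1$, and the claim follows.

Let $H$ be a very ample class on $\PP(\cE|_Y)$. As $e-j\geq s+2$, a general intersection
of $e-j$ members of $|H|$ meets $N$ in a finite set. So $\xi$ is nef on this intersection,
and $(\xi^{j+1}\cdot H^{e-j})\geq 0$. The nef class $\theta$ is a limit of ample rational
classes, so $(\xi^{j+1}\cdot\theta^{e-j})\geq 0$.
\end{proof}

\section{Examples from hyperelliptic Jacobians}

In this section we give the examples for the optimality statements. They come from
lifting to an \'etale cover the curve that computes the Seshadri constant of a
hyperelliptic Jacobian \cite{L96,D04}. Such lifts also appear in
\cite[Section 3]{Loz20}.

\begin{proposition}\label{prop:examples}
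For $g\geq 1$ and $0\leq j\leq 2g$, there is a simple polarized abelian variety $(A,L)$ of
dimension $g$ with
\[
h^0(A,L)=2^j\qquad\text{and}\qquad\epsilon(L)\leq\frac{4g}{2g+1-j}\ .
\]
\end{proposition}

\begin{proof}
Let $H\to\PP^1$ be a double cover of genus $g$ whose Jacobian $(J,\Theta)$ is simple;
see \cite{Z00} for examples. Let $w_0,\dots,w_{2g+1}$ be its ramification points, and
embed $H$ in $J$ by $x\mapsto x-w_0$. The points $w_1,\dots,w_{2g}$ form a basis of $J[2]$.

Let $\pi:J\to A$ be the quotient by the subgroup generated by $w_1,\dots,w_{2g-j}$.
Multiplication by $2$ on $J$ factors as $f\circ\pi$, where $f:A\to J$ has degree $2^j$. Put
$L=f^*\cO_J(\Theta)$. Then $h^0(A,L)=2^j$ and $\pi^*L\equiv 4\Theta$. So $L$ has degree $4g$ on
$H$, while the $2g+1-j$ points $w_0,\dots,w_{2g-j}$ map to the origin of $A$. The curve
$\pi(H)$ gives the bound.
\end{proof}

Several other bounds are attained as well. A surface of type $(1,3)$ with Picard
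number one has $\epsilon=\frac{12}{5}$, by the appendix of \cite{B98}. So the case $k=3$ of
Theorem \ref{thm:main} is optimal for $g=2$. A hyperelliptic Jacobian has
$\dim\Sing(\Theta)=g-3$ and $\epsilon=\frac{2g}{g+1}$, which is equality in Theorem
\ref{thm:loci}(2). The bound $3$ for very ample line bundles is attained by products with
a plane cubic.

\section{Proof of Theorem \ref{thm:main}, Theorem \ref{thm:loci} and Corollary \ref{cor:main}}

We now put the pieces together, keeping the notation of Section \ref{sec:curve}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $C\ni 0$ be an integral curve. Passing to an abelian subvariety does not decrease
$\delta(L)$, and the right-hand side of \eqref{eq:main} is a non-increasing function of
$g$. So we may assume that $C$ generates $A$; this is automatic for Picard number one.
If $g=1$, then $C=A$ and the ratio is $\chi\geq k$, as required. So let $g\geq 2$.

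Since $m=\frac d2-n$, the inequality to be proved is equivalent to
\begin{equation}\label{eq:goal}
n\ \geq\ \frac{k-2}{k}\cdot\frac{d}{2g}\ .
\end{equation}
For $k=2$ this is the first part of Proposition \ref{prop:bogomolov}. For $k\geq 3$ it
follows from the second part, provided that
\[
\mu_{\max}(\cQ_a)\ \leq\ \frac{2}{k-2}
\]
for a very general $a\in C$. When $k=3$ or $k=4$, this is Proposition \ref{prop:slope}.
Suppose that $k\geq 5$ and that $A$ has Picard number one. The right-hand side of
\eqref{eq:main} is less than $4$, so we may assume $d<4m$. Then Proposition
\ref{prop:rankone} applies.

Finally, the examples of Proposition \ref{prop:examples} with $j=1$ and $j=2$ have
$\delta(L)=2$ and $\delta(L)=4$. Their Seshadri constants are at most $2$ and
$\frac{4g}{2g-1}$, so they give equality in \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loci}]
For $c<3g$, the inequality $n\geq\frac{cd}{6g}$ is equivalent to
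$\frac dm\geq\frac{6g}{3g-c}$.

(1) Apply Proposition \ref{prop:segre} to $Y=A\times X$, $T=H^0(A,L)$ and $R=\Bs|L|$. It
gives $\br{\sigma_{g-s-1}}\geq 0$. By \eqref{eq:segre}, we may take $c=g-s-2$.

(2) The divisor $\Theta$ is connected and normal, hence integral. Let $\vartheta$ be an
equation for it, and let $Y$ be the zero scheme of the section $\ev(\vartheta)$ of $\cE$.
Every fibre of $Y\to X$ lies in a translate of $\Theta$, and the general fibre is the
intersection of two distinct translates. So $Y$ has pure dimension $g-1$ and class
$c_2(\cE)$.

The derivative of a section of a vector bundle is well defined along its zero scheme.
Let $T$ be the space of derivatives of $\ev(\vartheta)$ along the invariant vector fields
of $A$. Their images in $L_\pm|_Y$ are the pull-backs by $p_\pm$ of the partial
derivatives of $\vartheta$. So Proposition \ref{prop:segre} applies with
$R=\Sing(\Theta)$, and it gives $\br{c_2(\cE)\,\sigma_{g-s-3}}\geq 0$. By
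\eqref{eq:segre2} with $l=g-s-1$, we may take $c=g-s-6$.

Finally, let $L$ be very ample and let $C\ni 0$ be any integral curve. Since $L$ separates
points and tangent vectors, $\ev$ is surjective. So the tautological class on $\PP(\cE)$
is nef, and $\br{\sigma_{g+1}}\geq 0$. By \eqref{eq:segre} we may take $c=g$, which gives
$d/m\geq 3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Choose an integral curve $C\ni 0$ of ratio less than $\frac{6g}{3g-1}$, and let $A'$ be the
abelian subvariety that it generates. By Theorem \ref{thm:main} with $k=3$, applied to
$A'$, there is a non-zero abelian subvariety $B\subseteq A'$ with $h^0(B,L|_B)\leq 2$. If
equality holds, we are done.

Otherwise $B$ is a principally polarized direct factor of $A$. As $(A,L)$ is
indecomposable, $B=A'=A$. So $L=\cO_A(\Theta)$ is principal and $C$ generates $A$. If
$\dim\Sing(\Theta)\leq g-7$, then Theorem \ref{thm:loci}(2) with $s=g-7$ shows that the
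ratio of $C$ is at least $\frac{6g}{3g-1}$. This contradicts the choice of $C$.
\end{proof}

\end{document}
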